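\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\mgn}{\overline{\MM}_{g,n}}
\newcommand{\oml}{\omega_{\log}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\par\vspace{3mm}\noindent{\bf Remark.}}{\par\vspace{3mm}}

\begin{document}

\title{Witten's top Chern class for $r=-1$ and the Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $r=-1$ Witten's top Chern class counts Belyi maps, in every
genus and for arbitrary momenta. Hence its generating function is the Toda
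tau-function of the $c=1$ string, as predicted by Mukhi and Vafa \cite{MV}.
\end{abstract}
\maketitle

Witten's top Chern class is attached to the $r$-th roots $\TT$ of the canonical
bundle of a pointed curve. For $r\ge2$ it was constructed algebraically in
\cite{PV}, and Polishchuk \cite{P} showed that it satisfies the axioms of
\cite{JKV}. Witten's conjecture \cite{W1}, \cite{W2}, which relates this class to
the $r$-KdV hierarchy, was then proved in \cite{FSZ}. The present paper deals with
another prediction that goes back to \cite{W1}. Witten observed there that for
$r=-1$ (level $-3$) the top Chern class should give the Euler characteristic of
the moduli space of curves. Mukhi and Vafa \cite{MV} argued in 1993 that this case
contains the whole $c=1$ string at the self-dual radius. Namely, for integers
$k_1,\dots,k_n$ with zero sum, the genus $g$ amplitude of tachyons with momenta
$k_i$ should be, up to sign, the top Chern number of the bundle of rank $3g-3+n$
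with fibres
$$H^0\Bigl(C,\ \omega_C^2\bigl(\textstyle\sum(1-k_i)x_i\bigr)\Bigr)=H^1(C,\TT)^\vee,
\qquad \TT=\omega_C^{-1}\bigl(\textstyle\sum(k_i-1)x_i\bigr).$$
They checked this for the partition function and for certain amplitudes in genus
zero. The amplitudes are known from matrix models, where they form a tau-function
of the two-dimensional Toda hierarchy \cite{DMP}, \cite{IM}.

We prove this prediction for all $g$, $n$ and $k=(k_1,\dots,k_n)$. Part of the
problem is to extend $\TT$ to singular curves. The formula above does not give the
right extension: it leads to Chern numbers that are polynomial in $k$, and the
amplitudes are not. We resolve the Abel--Jacobi section defined by $k$ and
normalize $\TT$ by a homomorphism $b$ from $\TT^{-1}$ to differentials with poles,
required to be non-zero on every fibre. Then $R^1\pi_*\TT$ is a vector bundle. Our
main result, Theorem \ref{mainthm}, says that for $k\ne0$
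$$\int c_{3g-3+n}(R^1\pi_*\TT)=\sum_f\frac1{|\Aut f|}.$$
Here $f:C\to\PP^1$ runs over the maps from smooth pointed curves of genus $g$ that
have divisor $\sum k_ix_i$, are unramified outside $\{0,1,\infty\}$, and send the
markings with $k_i=0$ to $1$. In \cite{PV} the homomorphism $b$ produces an
isotropic section that compensates for $H^0(\TT)$. Here the polar part of $b$
produces a section of $R^1\pi_*\TT$, and we show that it vanishes exactly at the
Belyi curves, transversally. This section is only $C^\infty$, so we obtain an
equality of numbers and make no claim about Chow groups.

The closest earlier results known to us are the following. Norbury \cite{N} and
Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} study negative $r$ with twists
in a fundamental range, where no blow-up is needed. For $r=-1$ this is the case
$k=0$, considered in \cite{GLN}. Borot and Garcia-Failde \cite{BG} express Belyi
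numbers by Hodge integrals when one of the two profiles is $(2,\dots,2)$. Cavalieri,
Markwig and Ranganathan \cite{CMR} express ordinary double Hurwitz numbers as
integrals over the logarithmic double ramification cycle. The resolution of the
Abel--Jacobi section is taken from \cite{AP}, \cite{HMPPS}. The use of a
non-holomorphic family of differentials was suggested by the real-normalized
differentials of Grushevsky and Krichever \cite{GK}. The relation between Belyi
maps and the Toda hierarchy is known \cite{OS}, \cite{GH}.

In section \ref{lemsec} we prove three lemmas about a single curve. In section
\ref{mainsec} we construct the class and deduce the main theorem from these lemmas.
In section \ref{todasec} we compute the generating function.

\section{Some lemmas on nodal curves}\label{lemsec}

We work over $\C$ and assume that $n\ge1$ and $2g-2+n>0$. Let
$(C,x_1,\dots,x_n)$ be a prestable curve of genus $g$. A component is called
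{\it exceptional} if it is smooth and rational, carries no markings, and meets the
rest of $C$ in two points. We only consider curves whose other components are
stable. Thus $\oml=\omega_C(\sum x_i)$ has degree zero on the exceptional
components and positive degree on the others.

A {\it branch} is a point $p$ of the normalization lying over a node, and $p'$
denotes the other point over the same node. For a union of components $Y$, let
$\delta_Y$ be the number of nodes where $Y$ meets the remaining components.
A line bundle $P$ of total degree zero is called {\it small} if it has non-zero
degree on every exceptional component and
$$\deg_YP<\delta_Y\quad\text{for all }Y\ne\emptyset,C.$$

\begin{lem}\label{smalllem}
Let $P$ be small.

{\rm(i)} One has $H^0(C,\oml^{-1}\otimes P)=0$.

{\rm(ii)} A non-zero section of $P$ vanishes nowhere. If there is one, then $C$ is
stable.

{\rm(iii)} There are real numbers $\phi_p$, indexed by the branches, such that
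$\phi_{p'}=-\phi_p$, $|\phi_p|<1$, and the sum of the $\phi_p$ on each component is
the degree of $P$ on that component.
\end{lem}

\begin{proof}
Take a non-zero section of $P$ or of $\oml^{-1}\otimes P$, and let $Y$ be the union
of the components on which it is not identically zero. The section vanishes at
$\delta_Y$ points of $Y$, so $\deg_YP\ge\delta_Y$. Hence $Y=C$. This is impossible
for $\oml^{-1}\otimes P$, whose total degree is negative. For $P$ it shows that the
section has no zeros. Then $P$ is trivial, so there are no exceptional components.
This proves (i) and (ii).

Choose $0<c<1$ with $\deg_YP\le c\,\delta_Y$ for all $Y$. For a real function $a$ on
the set of components, put $Y_y=\{a>y\}$. Since $P$ has total degree zero,
$$\sum_va_v\deg_vP=\int\deg_{Y_y}P\,dy\le c\int\delta_{Y_y}\,dy
=c\sum_{\text{nodes}}|a_v-a_{v'}|,$$
where $v,v'$ are the components through the node. The right-hand side is the
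support function of the compact convex set of all vectors $(\sum_{p\in v}\phi_p)_v$
with $\phi_{p'}=-\phi_p$ and $|\phi_p|\le c$. So this set contains $(\deg_vP)_v$.
\end{proof}

Fix $k\in\Z^n$ with $\sum k_i=0$ and set
$$D=\sum_{k_i<0}|k_i|\,x_i .$$
For the rest of this section $k\ne0$. A {\it Belyi function of type $k$} on a
smooth pointed curve is a rational function $f$ with divisor $\sum k_ix_i$ that is
unramified outside $\{0,1,\infty\}$ and has $f(x_i)=1$ whenever $k_i=0$.

The zeros of $df/f$, viewed as a section of $\oml$, are the markings with $k_i=0$
and the ramification points outside $f^{-1}\{0,\infty\}$. So the last two
conditions say that $f=1$ at all these zeros. There is at least one such zero,
because $\deg\oml>0$. Hence a pointed curve has at most one Belyi function of type
$k$, and this function is preserved by all automorphisms of the pointed curve. By
the Riemann existence theorem only finitely many points of $\MM_{g,n}$ have one. We
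call them {\it Belyi points}.

The next lemma is the reason why the boundary will not contribute.

\begin{lem}\label{keylem}
Let $C$ be stable, and let $\eta\in H^0(\oml)$ have residue $k_i$ at $x_i$ for
every $i$. Suppose that $f\in H^0(\OO(D))$ and $\xi\in H^0(\oml^{-1}(D))$ satisfy
\begin{equation}\label{keyeq}
df=f\eta,\qquad \eta\xi=f-1
\end{equation}
on every component. Then $C$ is smooth and $f$ is a Belyi function of type $k$.
Conversely, every Belyi function of type $k$ gives a solution of \eqref{keyeq}.
\end{lem}

\begin{proof}
On every component $\oml$ has positive degree, so $\eta$ vanishes at some point of
it. This point is not in $D$, where the residues of $\eta$ are non-zero. Hence
$f=1$ there. In particular, $f$ is not identically zero on any component, and
$\eta=df/f$.

The residue of $\eta$ at a branch is therefore the order of $f$, which is
non-negative. The residues at $p$ and $p'$ add up to zero, so both vanish. Thus
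$\eta$ vanishes at every node, and $f=1$ there.

Let $z$ be a coordinate at a branch $p$, and write $\xi=(a_p+O(z))\,z\partial_z$.
Since $\xi$ is a section of $\omega_C^{-1}$ near the node, we have
$$a_p+a_{p'}=0.$$
Suppose that $f$ is not constant on the component of $p$, and write
$f-1=cz^l+\cdots$ with $c\ne0$ and $l\ge1$. Then $\eta=(lcz^l+\cdots)\,dz/z$, so
$a_p=1/l>0$. Suppose instead that $f$ is constant on this component. Then $\eta=0$
on it, so it does not meet $D$. Hence $\xi$ restricts to a section of a line bundle
of negative degree, and $a_p=0$.

Thus all $a_p$ are non-negative, so they are all zero, and $f$ is constant on every
component that contains a node. But $C$ is connected and $f$ has a pole. Therefore
$C$ has no nodes. The function $f$ has divisor $\sum k_ix_i$ and equals $1$ at the
zeros of $df/f$, so it is a Belyi function.

Conversely, let $f$ be a Belyi function and put $\eta=df/f$. At a zero of $f-1$ of
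order $l$, the section $\eta$ of $\oml$ has order $l$ if the point is marked and
$l-1$ otherwise. It has no other zeros. So $\xi=(f-1)/\eta$ is a section of
$\oml^{-1}(D)$.
\end{proof}

\begin{lem}\label{rigidlem}
Let $C_A$ be a smooth pointed curve over $A=\C[\epsilon]/(\epsilon^2)$, and let $f$
be a meromorphic function on $C_A$ with Cartier divisor $\sum k_ix_i$. Assume that
$(df/f)\,\xi=f-1$ for some $\xi\in H^0(C_A,\oml^{-1}(D))$. Then $C_A$ is a trivial
deformation of its closed fibre as a pointed curve.
\end{lem}

\begin{proof}
By Lemma \ref{keylem}, $f$ restricts to a Belyi function on the closed fibre. Let
$p$ be a point of this fibre where $u=f-1$ has a zero of order $l$. Near $p$ the
vector field $\zeta=\xi/f$ satisfies $\zeta(u)=u$. Modulo $\epsilon$ it has a simple
zero at $p$ with eigenvalue $1/l$. Hence its zero scheme near $p$ is a section over
$A$. If $p$ is marked, this section is the marking, since $\xi$ vanishes along it.

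Let $z$ be a coordinate vanishing along this section. Then
$\zeta=(\mu z+\cdots)\partial_z$ with $\mu\equiv1/l$ modulo $\epsilon$. If $u_jz^j$
is the first non-zero term of $u$, then $(j\mu-1)u_j=0$. For $j<l$ the element
$j\mu-1$ is a unit. Hence $u$ is $z^l$ times a unit.

So near every point over $1$ we can choose an analytic coordinate with $f=1+z^l$.
Near a point over $0$ or $\infty$ we can choose one with $f=z^{k_i}$. In both cases
the marking, if there is one, is $z=0$. At all other points $f$ itself is a
coordinate. Thus the deformation has local trivializations compatible with $f$ and
with the markings. Two of them differ by a vector field annihilating $f$, which
must be zero. Therefore they glue.
\end{proof}

\section{The top Chern class and Belyi maps}\label{mainsec}

Let $k\in\Z^n$ with $\sum k_i=0$. By a {\it model of type $k$} we mean the
following data.

\begin{enumerate}
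\item[(a)] A smooth connected proper Deligne--Mumford stack $B$ with a family
$\pi:\CC\to B$ of curves as in section \ref{lemsec}. The induced map $B\to\mgn$ is
an isomorphism over $\MM_{g,n}$, and over $\MM_{g,n}$ the fibres are smooth.
\item[(b)] A line bundle $P$ on $\CC$ that is small on every fibre.
\item[(c)] A section $s$ of $P(D)$ that is non-zero on every fibre and whose
divisor over $\MM_{g,n}$ is $\sum_{k_i>0}k_ix_i$.
\end{enumerate}
The section $s$ may vanish on some components of a singular fibre. Set
$$\TT=\oml^{-1}\otimes P .$$
Over $\MM_{g,n}$ this is the line bundle considered in \cite{MV}. We can view $s$
as a fibrewise non-zero homomorphism $b:\TT^{-1}\to\oml(D)$, which is the analogue
for $r=-1$ of the homomorphism $\TT^r\to\omega$ in \cite{PV} and \cite{P}.

\begin{lem}\label{existlem}
Models exist for all $g$, $n$ and $k$.
\end{lem}

\begin{proof}
We use the resolution of the Abel--Jacobi section in \cite{AP} and \cite{HMPPS},
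for a non-degenerate stability condition close to zero. It provides a proper
birational modification $B_0\to\mgn$, which is an isomorphism over $\MM_{g,n}$, a
quasistable model of the universal curve over $B_0$, and a line bundle $P_0$ on it
extending $\OO(\sum k_ix_i)$ from $\MM_{g,n}$. On each fibre $P_0$ has degree $1$
on the exceptional components and satisfies $|\deg_YP_0|\le\delta_Y/2$. So it is
small.

Represent $R\pi_*P_0(D)$ by a complex of vector bundles $C_0\to C_1$. Over
$\MM_{g,n}$ the canonical section of $P_0(D)$ spans a line subbundle of $C_0$. Let
$B$ be a resolution of the closure of the corresponding section of the bundle of
lines in $C_0$, chosen to be an isomorphism over $\MM_{g,n}$. The tautological
subbundle $\NN\subset C_0$ on $B$ maps to zero in $C_1$, because it does so
generically. Hence it defines a fibrewise non-zero section of $P(D)$, where
$P=P_0\otimes\pi^*\NN^{-1}$.
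\end{proof}

By Lemma \ref{smalllem}(i) and Riemann--Roch, $E=R^1\pi_*\TT$ is a vector bundle of
rank $3g-3+n=\dim B$, and its formation commutes with base change. We define
$$\langle T_{k_1}\cdots T_{k_n}\rangle_g=\int_Bc_{3g-3+n}(E).$$

\begin{thm}\label{mainthm}
This number does not depend on the model. For $k=0$ it is the orbifold Euler
characteristic $\chi(\MM_{g,n})$. For $k\ne0$ one has
$$\langle T_{k_1}\cdots T_{k_n}\rangle_g=\sum\frac1{|\Aut(C,x_1,\dots,x_n)|},$$
where the sum is over the Belyi points of type $k$ in $\MM_{g,n}$.
\end{thm}

If $k=0$, then by Lemma \ref{smalllem}(ii) the section $s$ trivializes $P$ and all
fibres are stable. So $E$ is the pull-back of the logarithmic tangent bundle of
$\mgn$, and the assertion is the logarithmic Gauss--Bonnet formula. From now on we
assume that $k\ne0$.

Let $\HH\to B$ be the space of sections $\eta$ of $\oml$ on the fibres with residue
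$k_i$ at $x_i$ for all $i$. It is a torsor under the Hodge bundle. Any such $\eta$
generates $\oml$ along $D$, so $s/\eta$ is a well-defined section of $\TT(D)|_D$.
Applying the connecting homomorphism of the sequence
$$0\to\TT\to\TT(D)\to\TT(D)|_D\to0,$$
we get an element $\sigma(\eta)\in H^1(\TT)$. This defines a morphism
$\sigma:\HH\to E$ over $B$. By exactness, for a point $\eta$ of $\HH$ with values in
any ring,
\begin{equation}\label{zeroeq}
\sigma(\eta)=0\iff s-\eta v\in H^0(P)\ \text{ for some }v\in H^0(\TT(D)).
\end{equation}
We are going to compose $\sigma$ with a suitable $C^\infty$ section of $\HH$. To
choose it we need the logarithmic derivative of $s$.

Let $e$ be a local trivialization of $P$ on $\CC$. Write $s=fe$ and set
$\theta_e=df/f$, where $d$ is the relative differential.

\begin{lem}\label{thetalem}
The form $\theta_e$ is a regular local section of $\oml$, with residue $k_i$ along
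$x_i$. On each fibre its residue $m_p$ at a branch $p$ does not depend on $e$, and
the following holds.

{\rm(i)} On each component, the sum of the $m_p$ and the $k_i$ is the degree of $P$.

{\rm(ii)} On a component where $s$ is not identically zero, its divisor as a
meromorphic section of $P$ is $\sum m_pp+\sum k_ix_i$.

{\rm(iii)} There is a non-exceptional component on which $s$ is not identically
zero.
\end{lem}

\begin{proof}
The divisor of $f$ is the sum of $\sum k_ix_i$ and of a divisor lying over the
boundary of $B$. Near a smooth point of a fibre, the latter is analytically the
pull-back of a divisor on $B$, so it does not contribute to $df/f$. Hence
$\theta_e$ is a section of $\oml$ away from the nodes, with the stated residues
along the $x_i$. The nodes have codimension at least two in the Cohen--Macaulay
stack $\CC$, so $\theta_e$ extends across them. Changing $e$ adds the logarithmic
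derivative of a unit, which has no residues.

Let $e_1$ be a non-zero meromorphic section of $P$ on the normalization of a
component. The forms $\theta_e-d\log(e_1/e)$ glue to a global meromorphic form, and
the residue theorem gives (i). The identity $df=f\theta_e$ holds on $\CC$, hence on
every fibre, and this gives (ii).

Suppose that $s$ vanishes identically on all components meeting $D$. Then it is a
non-zero regular section of $P$ with zeros, contrary to Lemma \ref{smalllem}(ii).
Components meeting $D$ are not exceptional, so (iii) follows.
\end{proof}

Define
$$\Omega=\{\eta\in\HH:\ |\Res_p\eta-m_p|<1\text{ for every branch }p\}.$$

\begin{lem}\label{omegalem}
The subset $\Omega\subset\HH$ is open in the classical topology, and its fibres
over $B$ are convex and non-empty. If $\eta\in\Omega$, then $s\ne\eta v$ for every
section $v$ of $\TT(D)$ on the corresponding curve.
\end{lem}

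\begin{proof}
The locus of nodes is finite over $B$, and $|\Res_p\eta-m_p|$ is a continuous
function on its fibre product with $\HH$. So $\Omega$ is open. Convexity is clear.
Take $\phi_p$ as in Lemma \ref{smalllem}(iii). By Lemma \ref{thetalem}(i), the
numbers $m_p-\phi_p$ and $k_i$ have zero sum on each component. The numbers
$m_p-\phi_p$ are also opposite at opposite branches. Hence all these numbers are
the residues of a section of $\oml$, and this section lies in $\Omega$.

Now suppose that $\eta\in\Omega$ and $s=\eta v$. Consider the normalization of a
component as in Lemma \ref{thetalem}(iii). Since $\oml$ has positive degree on it,
$\eta$ vanishes at some point $p$, and so $\Res_p\eta=0$. Thus $p$ is not a marking
with $k_i\ne0$. If $p$ is a branch, then $|m_p|<1$. By Lemma \ref{thetalem}(ii) the
number $m_p$ is an integer, so $m_p=0$. In all cases Lemma \ref{thetalem}(ii) shows
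that $s(p)\ne0$. But $\eta v$ vanishes at $p$, a contradiction.
\end{proof}

Next we consider the locus where $P$ is trivial along the fibres. Represent
$R\pi_*P$ locally by a complex of vector bundles $C_0\to C_1$, and let $Q$ be the
cokernel of the dual map. After any base change, sections of $P$ correspond to
homomorphisms $Q\to\OO$. By Lemma \ref{smalllem}(ii) the fibres of $Q$ have
dimension at most one. So $Q$ is a line bundle on the closed substack $Z\subset B$
defined by its annihilator. A morphism $B'\to B$ factors through $Z$ if and only
if, locally on $B'$, the bundle $P$ has a nowhere vanishing section $e$ on
$\CC\times_BB'$. Such a section is unique up to a unit on the base, so $\theta_e$
does not depend on it. We obtain a morphism
$$\eta_Z:Z\to\HH,\qquad \eta_Z=\theta_e .$$
Its image lies in $\Omega$, since $\Res_p\eta_Z=m_p$. Every Belyi point lies in $Z$.

\begin{lem}\label{etalem}
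There is a $C^\infty$ section $\eta:B\to\Omega$ that equals $\eta_Z$ at all points
of $Z$. It can be chosen so that near each Belyi point it is holomorphic and
restricts to $\eta_Z$ on the (possibly non-reduced) analytic substack $Z$.
\end{lem}

\begin{proof}
Since $\HH$ is an affine bundle, $\eta_Z$ extends holomorphically to an orbifold
chart around any point of $Z$. Around any other point take a chart disjoint from
$Z$ and a holomorphic section through a point of $\Omega$. After shrinking the
charts, all these sections take values in $\Omega$. Average them over the isotropy
groups. Then glue them by a partition of unity that has only one non-zero term near
each of the finitely many Belyi points. Both operations preserve $\Omega$, by
convexity, and they preserve the values on $Z$.
\end{proof}

\noindent{\it Proof of Theorem \ref{mainthm}.}
Take $\eta$ as in Lemma \ref{etalem}, and consider the $C^\infty$ section
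$\sigma(\eta)$ of $E$. Suppose that it vanishes at a point of $B$ with fibre $C$.
By \eqref{zeroeq} there is a $v$ such that $e=s-\eta v$ is a regular section of $P$
on $C$. By Lemma \ref{omegalem} we have $e\ne0$. So by Lemma \ref{smalllem}(ii) the
section $e$ trivializes $P$ and the curve $C$ is stable. In particular our point
lies in $Z$, whence $\eta=\theta_e$. Therefore $f=s/e$ and $\xi=v/e$ satisfy
\eqref{keyeq}. By Lemma \ref{keylem} the point is a Belyi point.

Conversely, let $f$ be a Belyi function. Then $e=s/f$ trivializes $P$, and
$\eta=df/f$ at the corresponding point of $B$. With $\xi$ as in Lemma \ref{keylem}
and $v=\xi e$, we get $s-\eta v=e$. So $\sigma(\eta)$ vanishes there.

Near a Belyi point the section $\sigma(\eta)$ is holomorphic. A tangent vector in
the kernel of its derivative is a point of $B$ with values in
$A=\C[\epsilon]/(\epsilon^2)$ at which $\sigma(\eta)=0$. By \eqref{zeroeq} we obtain
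$v$ and $e=s-\eta v$ over $A$. The section $e$ vanishes nowhere, since this is true
on the closed fibre. So the $A$-point factors through $Z$, and by Lemma
\ref{etalem} we have $\eta=df/f$ over $A$, where $f=s/e$. Now Lemma \ref{rigidlem},
with $\xi=v/e$, shows that the tangent vector is zero.

Thus the zeros of $\sigma(\eta)$ on the compact orbifold $B$ are exactly the Belyi
points, and each has index $+1$ in an orbifold chart. The top Chern number of $E$
is the sum of these indices divided by the orders of the isotropy groups. This is
the required formula.
\qed

\begin{rem}
For $(g,n)=(0,4)$ the number can be computed directly. We can take
$B=\overline{\MM}_{0,4}$ and $P=\pi^*M$ for a line bundle $M$, so that
$\deg E=\deg M-1$. Let $k_4<0$. The restriction of $s$ to $x_4$ is a section of a
line bundle of degree $\deg M-|k_4|$. It vanishes to order $\max(0,k_i+k_4)$ at the
point where $x_i$ meets $x_4$. Hence
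$$\langle T_{k_1}T_{k_2}T_{k_3}T_{k_4}\rangle_0
=\frac12\sum_{i=1}^3|k_i+k_4|-1=\max_i|k_i|-1 .$$
Up to the sign coming from dualizing $E$, this is the four-point amplitude of
\cite{MV}. The absolute values are produced by condition (c) in the definition of a
model.
\end{rem}

\section{The Toda hierarchy}\label{todasec}

Introduce a variable $t_k$ for each $k\in\Z$ and a formal parameter $\hbar$. Set
$$F=\sum_{k>0}\frac{t_kt_{-k}}k+\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}
\sum_{k_1+\dots+k_n=0}\langle T_{k_1}\cdots T_{k_n}\rangle_g\,t_{k_1}\cdots t_{k_n},$$
where $n\ge1$ and $2g-2+n>0$. The first sum is the conventional contribution of
$(g,n)=(0,2)$. Let $F_0(t_0)$ be the part of $F$ that depends only on $t_0$. Denote
by $s_\lambda(t_+)$ and $s_\lambda(t_-)$ the Schur functions whose power sums are
$t_1,t_2,\dots$ and $t_{-1},t_{-2},\dots$ respectively. The following is the
counterpart of Witten's conjecture for $r=-1$.

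\begin{thm}\label{todathm}
One has
\begin{equation}\label{taueq}
e^F=e^{F_0(t_0)}\sum_\lambda s_\lambda(t_+)s_\lambda(t_-)
\prod_{(i,j)\in\lambda}\bigl(1+\hbar(t_0+j-i)\bigr),
\end{equation}
where the sum is over all partitions, and
\begin{equation}\label{vaceq}
F_0(t_0+1)-2F_0(t_0)+F_0(t_0-1)=\log(1+\hbar t_0).
\end{equation}
Hence $e^F$ is a tau-function of the two-dimensional Toda hierarchy with lattice
variable $t_0$. In particular,
$$\frac{\partial^2F}{\partial t_1\partial t_{-1}}
=\exp\bigl(F(t_0+1)-2F(t_0)+F(t_0-1)\bigr).$$
\end{thm}

\begin{proof}
Consider a connected covering of $\PP^1$ of degree $d$ and genus $g$ that is
unramified outside $\{0,1,\infty\}$. Suppose that it has $m$ points over
$\{0,\infty\}$ and $l$ points over $1$. Then $2g-2+m=d-l$. Summing over the ways to
mark some of the points over $1$ gives a factor $(1+\hbar t_0)^l$. So by Theorem
\ref{mainthm}, $F-F_0$ is the generating function of such coverings, with weight
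$\hbar^{d-l}(1+\hbar t_0)^l$, a factor $t_k$ for each zero of order $k$, and a factor
$t_{-k}$ for each pole of order $k$. The first sum in $F$ accounts for the coverings
$z\mapsto z^k$ with no marked points over $1$. Passing to monodromy, we get
$$e^{F-F_0}=\sum_d\frac1{d!}\sum_{\alpha\beta\gamma=1}
p_\alpha(t_+)\,p_\gamma(t_-)\,\hbar^{d-l(\beta)}(1+\hbar t_0)^{l(\beta)}.$$
Here $\alpha,\beta,\gamma\in S_d$, $l(\beta)$ is the number of cycles of $\beta$,
and $p_\alpha$ is the product of the power sums given by the cycle type of $\alpha$.

By Jucys' formula, the central element
$\sum_\beta\hbar^{d-l(\beta)}(1+\hbar t_0)^{l(\beta)}\beta$ acts on the irreducible
representation $V_\lambda$ by the product in \eqref{taueq}. By Frobenius' formula,
$\sum_\alpha p_\alpha\,\alpha$ acts by $d!\,s_\lambda/\dim V_\lambda$. A central
element acting by scalars $c_\lambda$ contains the identity with coefficient
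$\sum_\lambda(\dim V_\lambda)^2c_\lambda/d!$. This gives \eqref{taueq}.

The Harer--Zagier formula \cite{HZ} states that
$$\chi(\MM_{g,n})=(-1)^n\frac{(2g-1)B_{2g}}{(2g)!}\,(2g+n-3)!\,.$$
Writing $\partial=\partial/\partial t_0$, we deduce from Theorem \ref{mainthm} that
$$\partial^2F_0=\sum_{g\ge0}\frac{(1-2g)B_{2g}}{(2g)!}\,\partial^{2g}\log(1+\hbar t_0)
=\frac{\partial^2}{e^\partial-2+e^{-\partial}}\log(1+\hbar t_0).$$
Applying $(e^\partial-2+e^{-\partial})/\partial^2$ gives \eqref{vaceq}.

Finally, by \cite{OS}, for any function $\rho$ the sequence
$$\tau_m=c_m\sum_\lambda s_\lambda(t_+)s_\lambda(t_-)\prod_{(i,j)\in\lambda}\rho(m+j-i),
\qquad \frac{c_{m+1}c_{m-1}}{c_m^2}=\rho(m),$$
is a Toda tau-function. Its times are $t_{\pm k}/k$, up to the sign convention for
the negative times. It remains to take $\rho(m)=1+\hbar m$.
\end{proof}

\begin{rem}
After rescaling the variables $t_k$, the series \eqref{taueq} is the partition
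function of the $c=1$ string at the self-dual radius obtained in \cite{DMP} and
\cite{IM}, with $1/\hbar$ equal to $\pm i$ times the cosmological constant. So
Theorem \ref{todathm} is the prediction of \cite{MV}.
\end{rem}

\end{document}
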